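\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Pattern bounds and asymptotics for supports of Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta_w$ be the number of distinct monomials in the Schubert polynomial $\fS_w$.
Guo and Lin conjectured that $\theta_w$ is a nonnegative combination of the pattern counts of $w$.
We prove this for permutations avoiding $132564$ and $132654$ by adapting Dennin's method of removable pipes, and we show that it becomes false when either pattern is allowed.
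We also prove that the largest value of $\theta_w$ on $S_n$ is asymptotic to $\bigl(1-\frac1{2\sqrt e}\bigr)\,6\,n!/\sqrt{2\pi n^3}$, and that for large $n$ it is not attained by a layered permutation.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Schubert polynomials} $\fS_w$ of Lascoux and Sch\"utzenberger \cite{LS82} have nonnegative integer coefficients, so there are two natural measures of their size.
One is the principal specialization $\nu_w:=\fS_w(1,\dots,1)$.
The other is the number $\theta_w$ of distinct monomials, which is also the number of lattice points in the Newton polytope of $\fS_w$ \cite{FMS18}.

Both are bounded below by pattern counts.
Write $p_u(w)$ for the number of occurrences of the pattern $u$ in $w$.
Weigandt \cite{Wei18} proved that $\nu_w\geq 1+p_{132}(w)$, and Gao \cite{Gao21} conjectured that the full expansion of $\nu_w$ in pattern counts has nonnegative coefficients.
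Work on that problem includes \cite{MT22,Den25,BGGL26}, and pattern expansions of other statistics are studied in \cite{CDT26}.
Guo and Lin \cite{GL24} gave a lower bound for $\theta_w$ using patterns of size at most five, and they proposed the corresponding conjecture for $\theta_w$.
Its coefficients $d_w$ are determined as follows:
\begin{enumerate}
\item For the empty permutation, $d_\emptyset:=1$.
\item For any other permutation, $d_w:=\theta_w-\sum_u d_u\,p_u(w)$, where $u$ runs over the permutations of size smaller than that of $w$.
\end{enumerate}

\begin{conjecture}[Guo--Lin \cite{GL24}]\label{conj:GL}
Every permutation $w$ has $d_w\geq0$.
\end{conjecture}

We show that the conjecture is false, and that two patterns account for its failure.

\begin{theorem}\label{thm:positive}
If $w$ avoids $132564$ and $132654$, then $d_w\geq0$.
\end{theorem}

\begin{theorem}\label{thm:negative}
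We have $d_w=-1$ for $w=134562897$ and for $w=1\,3\,4\,5\,6\,7\,8\,2\,11\,10\,9$.
\end{theorem}

The first of these permutations avoids $132654$ and the second avoids $132564$, so neither hypothesis of Theorem \ref{thm:positive} can be dropped.
The class in Theorem \ref{thm:positive} contains all vexillary permutations and all $1243$-avoiding permutations.

The plan of proof is due to Dennin \cite{Den25}.
Dennin deletes the \emph{removable} pipes of a bumpless pipe dream to obtain a subword of $w$, and shows for $1243$-avoiding $w$ that Gao's coefficients count the \emph{minimal} pipe dreams, from which nothing can be deleted.
We do the same for monomials.
A monomial may come from many pipe dreams, so removability needs a new definition, which we obtain from a subdivision of the Newton polytope.
For the class in Theorem \ref{thm:positive}, $d_w$ then counts minimal monomials.
Outside this class there are monomials that need one of several entries but no particular one, and these give Theorem \ref{thm:negative}.

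Guo and Lin also asked how fast $\max_{w\in S_n}\theta_w$ grows, and conjectured that the maximum is attained at layered permutations.
Chou and Setiabrata \cite{CS25} showed that the maximum lies asymptotically between $n!/4^n$ and $n!$, and we know of no better bounds.
Set
\[
M_n:=\frac{6\,n!}{\sqrt{2\pi n^3}},\qquad \tau:=1-\frac1{2\sqrt e}=0.6967\ldots
\]
Asymptotically, $M_n$ is the largest number of monomials of one degree that divide $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$.

\begin{theorem}\label{thm:max}
As $n\to\infty$, we have $\max_{w\in S_n}\theta_w\sim\tau M_n$.
\end{theorem}

\begin{corollary}\label{cor:layered}
For all large $n$, no layered permutation maximizes $\theta_w$ on $S_n$.
\end{corollary}

Theorem \ref{thm:max} uses the same description of the support as the first two theorems, but its proof is probabilistic and independent of theirs.
The layered conjecture for $\nu_w$ was disproved at $n=17$ by Anderson, Panova, and Petrov \cite{APP26}.

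\section{Background \& Definitions}

\subsection{Pattern Containment}

Let $w\in S_n$ and $X\subseteq[n]:=\{1,\dots,n\}$.
We write $w_X$ for the permutation whose entries have the same relative order as the entries of $w$ in the positions $X$.
Thus $p_u(w)$ counts the sets $X$ with $w_X=u$, and $w$ \emph{avoids} $u$ if there are none.
The definition of $d_w$ and inclusion-exclusion give
\begin{equation}\label{eq:mobius}
\theta_{w_X}=\sum_{Y\subseteq X}d_{w_Y},\qquad d_w=\sum_{X\subseteq[n]}(-1)^{n-|X|}\theta_{w_X}.
\end{equation}

For $u\in S_k$, the \emph{direct sum} $u\oplus v$ is $u$ followed by the entries of $v$, each increased by $k$.
We use the standard identity $\fS_{u\oplus v}=\fS_u\,\fS_{1^k\oplus v}$, where $1^k$ is the identity of $S_k$ \cite[(4.6)]{Mac91}.
A direct sum of decreasing permutations is \emph{layered}.

\subsection{Diagrams and Supports}

For $j\in[n]$, let
\[
D_j:=\{i<j: w(i)>w(j)\}.
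\]
We say that \emph{column} $j$ has a \emph{box} in each \emph{row} $i\in D_j$.
Up to the order of the columns this is the Rothe diagram, and it has $\ell(w)$ boxes, where $\ell$ counts inversions.

A \emph{move} of column $j$ is a vector $\mu=\one_C-\one_{D_j}$ with $C\subseteq[n]$, such that all partial sums $\mu_1+\dots+\mu_i$ are nonnegative and the total sum is zero.
Equivalently, $C$ arises by sliding the boxes of $D_j$ weakly upward, toward row $1$, into distinct rows.
Let $\mathcal M_j$ be the set of these moves.
The sets $C$ are the bases of a matroid, called a Schubert matroid.

\begin{theorem}[Fink--M\'esz\'aros--St.~Dizier \cite{FMS18}]\label{thm:FMS}
The exponent vectors of $\fS_w$ are exactly the vectors $\sum_j(\one_{D_j}+\mu^j)$ with $\mu^j\in\mathcal M_j$.
\end{theorem}

Let $\Z^X\subseteq\Z^n$ consist of the vectors that vanish outside $X$.
The columns of $w_X$ are the sets $D_j\cap X$ for $j\in X$.
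Hence
\begin{equation}\label{eq:Theta}
\theta_{w_X}=|\Theta(X)|,\qquad\text{where}\quad\Theta(X):=\sum_{j\in X}(\mathcal M_j\cap\Z^X)
\end{equation}
is a Minkowski sum.

We need two standard facts about matroid base polytopes.
Their faces are again matroid base polytopes, and every lattice point in a Minkowski sum of them is a sum of one vertex from each \cite[Corollary 46.2c]{Sch03}.

\subsection{Random Exponent Vectors}

Call an integer vector $b=(b_0,\dots,b_{n-1})$ \emph{admissible} if $\max(0,m-2)\leq b_m\leq m$ for all $m$.
A random vector $\alpha$ is \emph{$b$-uniform} if its coordinates are independent and $\alpha_m$ is uniform on $\{0,\dots,b_m\}$.
Write $|\alpha|:=\sum_m\alpha_m$ and $z_+:=\max(z,0)$.

The sum $|\alpha|$ has mean $n^2/4+O(n)$ and variance $n^3/36+O(n^2)$.
It satisfies Lyapunov's central limit theorem.
Its distribution is log-concave, so the local limit theorem follows \cite{Ben73}.
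That is, uniformly in $\ell$ and in admissible $b$,
\begin{equation}\label{eq:LLT}
\Pr(|\alpha|=\ell)=\frac{M_n}{n!}\Bigl(e^{-18(\ell-n^2/4)^2/n^3}+o(1)\Bigr).
\end{equation}
The same holds if two coordinates are left out of the sum.
Consequently, any event $E$ that depends on at most two coordinates satisfies
\begin{equation}\label{eq:two}
\Pr(E\text{ and }|\alpha|=\ell)=O(n^{-3/2})\Pr(E).
\end{equation}

\section{Results}

\subsection{Removing Columns}

We begin by defining removable summands for a lattice point in a Minkowski sum.
Without the assertion about supports, the next lemma expresses the nonnegativity of the discrete mixed volume, due to Bihan \cite{Bih16}.
We use half-open Cayley cones, as Jochemko and Sanyal do \cite{JS17}.
The additional point is a choice of reference vector that preserves supports.

\begin{lemma}\label{lem:remove}
Let $Q_1,\dots,Q_n\subseteq\R_{\geq0}^d$ be lattice polytopes containing the origin, and put $Q_X:=\sum_{j\in X}Q_j$.
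To each lattice point of $Q_{[n]}$ one can assign a set of \emph{removable} indices so that the following holds.
For every $X\subseteq[n]$, there is a support-preserving bijection from the lattice points of $Q_{[n]}$ for which all $j\notin X$ are removable to the lattice points of $Q_X$.
\end{lemma}

\begin{proof}
Let $\mathcal C\subseteq\R^n\times\R^d$ be the cone generated by the vectors $(e_j,v)$, where $v$ is a vertex of $Q_j$.
Such a generator has \emph{color} $j$.
The fiber of $\mathcal C$ over $\one_X$ is $Q_X$.
Triangulate $\mathcal C$ using these generators.
For a maximal cone $\Sigma$ and a vector $z$ in the span of $\mathcal C$, write $z=\sum_g z_g\,g$ in the basis of generators of $\Sigma$.

Let $c:=(\one_{[n]},0)\in\mathcal C$.
Choose $q\in\mathcal C$ generic and so close to $c$ that, for every $\Sigma$, each $q_g$ is nonzero and has the sign of $c_g$ whenever $c_g\neq0$.
For $z\in\mathcal C$, there is a unique $\Sigma$ whose relative interior contains $z+\eta q$ for all small $\eta>0$.
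We say that $z$ \emph{belongs} to $\Sigma$.
This means that $z_g\geq0$ for all $g$, and $z_g>0$ whenever $q_g<0$.

Fix $\Sigma$.
The coefficients $c_g$ of color $j$ sum to $1$, so we may choose a generator $g_j$ of color $j$ with $c_{g_j}>0$.
Then $q_{g_j}>0$.
Suppose that the $i$th coordinate of $g_j$ in $\R^d$ is positive.
That coordinate of $c$ is zero, so it must also be positive for some generator $g$ with $c_g<0$.
Since $q_g<0$, it is positive for every point belonging to $\Sigma$.
Therefore adding $g_j$ to a point belonging to $\Sigma$ gives another such point with the same support in $\R^d$.

Let $z=(\one_{[n]},x)$ be a lattice point belonging to $\Sigma$.
Call $j$ removable for $x$ if $z_{g_j}=1$.
If every $j\notin X$ is removable, then $z-\sum_{j\notin X}g_j$ is a lattice point over $\one_X$, and it still belongs to $\Sigma$ because each $q_{g_j}$ is positive.
Conversely, a point over $\one_X$ belonging to $\Sigma$ has zero coefficients in all colors outside $X$.
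Adding $\sum_{j\notin X}g_j$ is thus the inverse map.
Taking all $\Sigma$ together gives the bijection.
\end{proof}

\subsection{Permutations Avoiding 132564 and 132654}

Removing an entry of $w$ deletes a row as well as a column.
The difficulty is that a row can be used without appearing in the total displacement, because one column fills it while another vacates it.
For our class of permutations, this is never necessary.

\begin{proposition}\label{prop:coherent}
Suppose that $w\in S_n$ avoids $132564$ and $132654$.
Every $\gamma\in\Theta([n])$ is a sum $\sum_j\mu^j$ of moves $\mu^j\in\mathcal M_j$, no two of which have opposite signs in any coordinate.
\end{proposition}

\begin{proof}
Choose a decomposition of $\gamma$ that minimizes $\sum_j\|\mu^j\|_1$.
Suppose that it contains moves $\mu=\one_C-\one_{D_j}$ and $\mu'=\one_{C'}-\one_{D_{j'}}$ with $\mu_i=1$ and $\mu'_i=-1$.
Let $h$ and $h'$ be their sequences of partial sums, starting from $h(0)=h'(0)=0$.
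Then $h(i)\geq1$ and $h'(i-1)\geq1$.
Let $a>i$ be minimal with $h(a)=0$, and let $b<i$ be maximal with $h'(b-1)=0$.

We have $\mu_a=-1$ and $\mu'_b=1$, so $a\in D_j$ and $b\notin D_{j'}$.
Also $i\in D_{j'}\setminus D_j$.
It follows that $b<i<\min(j,j')$ and
\[
w(b)<w(j')<w(i)<w(j).
\]
Any $r\in D_j\setminus D_{j'}$ therefore satisfies $w(r)>w(j)$ and $j'<r<j$.
If there were two such rows $r<r'$, the positions $b,i,j',r,r',j$ would carry $132564$ or $132654$.
Hence $|D_j\setminus D_{j'}|\leq1$.

Now consider
\begin{equation}\label{eq:exchange}
\sum_{r=b}^a(\mu'_r-\mu_r)=h'(a)+h(b-1)\geq0.
\end{equation}
We claim that some $r\in[b,a]$ lies in $C'\setminus C$ but not in $D_{j'}\setminus D_j$.
If not, then a positive term in \eqref{eq:exchange} can occur only at an element of $D_j\setminus D_{j'}$, and it equals $1$.
The term at $i$ is $-2$, so the sum would be negative.

Replace $C$ by $(C\setminus\{i\})\cup\{r\}$ and $C'$ by $(C'\setminus\{r\})\cup\{i\}$.
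If $r<i$, the only partial sums that decrease are those of $h'$ on $[r,i)$.
If $r>i$, they are those of $h$ on $[i,r)$.
These partial sums were positive and drop by one, so we again have two moves, with the same sum as before.
The contribution of row $i$ to the total norm drops by $2$.
The contribution of row $r$ does not rise, since $r\notin D_{j'}\setminus D_j$.
This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Fix a sign vector $\sigma\in\{0,\pm1\}^n$.
Let $A_j$ consist of the moves $\mu\in\mathcal M_j$ with $\mu_i\in\{0,\sigma_i\}$ for all $i$, and let $Q_j$ be the convex hull of $A_j$.
Each $Q_j$ contains the origin and is a translate of a face of a matroid base polytope.
Thus the lattice points of $Q_X$ are the elements of $\sum_{j\in X}A_j$.

If $X$ does not contain the support of $\sigma$, no element of $\Theta(X)$ has sign vector $\sigma$.
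If it does, apply Proposition \ref{prop:coherent} to $w_X$.
This shows that the elements of $\Theta(X)$ with sign vector $\sigma$ are the lattice points of $Q_X$ that have the same support as $\sigma$.

After changing the signs of some coordinates, Lemma \ref{lem:remove} applies to $Q_1,\dots,Q_n$.
For $\gamma\in\Theta([n])$ with sign vector $\sigma$, call the entry in position $j$ \emph{removable} if $\gamma_j=0$ and the index $j$ is removable in the sense of the lemma.
The remaining positions form the \emph{core} of $\gamma$.
Summing the conclusion of the lemma over all $\sigma$ and using \eqref{eq:Theta}, we obtain
\[
\theta_{w_X}=\#\{\gamma\in\Theta([n]):\text{the core of $\gamma$ is contained in }X\}.
\]
By \eqref{eq:mobius}, $d_{w_X}$ is the number of $\gamma$ with core exactly $X$.
In particular, $d_w$ counts the monomials with no removable entry.
\end{proof}

\subsection{Monomials Without a Core}

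Let $u_m:=1\,3\,4\cdots(m+2)\,2$, and call its entries $3,\dots,m+2$ \emph{inner}.
For $u_m\oplus231$, the displacement $2e_1-e_{m+3}-e_{m+4}$ requires the row of an inner entry, but any inner entry will serve.
This monomial thus has no smallest supporting subword when $m\geq2$.
For large $m$, all other contributions to \eqref{eq:mobius} cancel.

\begin{proposition}\label{prop:family}
Let $v\in\{231,321\}$ and $m\geq\ell(v)+2$.
Then $d_{u_m\oplus v}=(-1)^{m+1}$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:FMS}, the monomials of $\fS_{1^N\oplus v'}$ are as follows.
\begin{itemize}
\item For increasing $v'$, there is only the monomial $1$.
\item For $v'=21$, they are the $N+1$ variables $x_1,\dots,x_{N+1}$.
\item For $v'=231$, they are the $\binom{N+2}2$ squarefree quadratic monomials in $x_1,\dots,x_{N+2}$.
\item For $v'=321$, they are the $\binom{N+2}3+(N+1)^2$ cubic monomials dividing $x_1^2\cdots x_{N+1}^2x_{N+2}$.
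\end{itemize}

Fix a subset $Y$ of the five entries of $u_m\oplus v$ that are not inner, and let $v'$ be the pattern it selects from $v$.
Let $F_Y(k)$ be the value of $\theta$ on the pattern formed by $Y$ and $k$ inner entries.
If $Y$ omits the entry $1$ or the entry $2$, the first direct summand of this pattern has a monomial as its Schubert polynomial.
In that case $F_Y$ is a polynomial in $k\geq0$ of degree at most $\ell(v)$.

Otherwise the pattern is $u_k\oplus v'$, and its Schubert polynomial is
\[
x_1\cdots x_{k+1}\,\bigl(x_1^{-1}+\dots+x_{k+1}^{-1}\bigr)\,\fS_{1^{k+2}\oplus v'}.
\]
We count the Laurent monomials in the product of the last two factors.
Those with a negative exponent number $(k+1)\,\theta_{1^{k+1}\oplus v'}$.
In the four cases above, the others number
\[
0,\qquad 1,\qquad k+4-\delta_{k,0},\qquad \binom{k+5}2-1-\delta_{k,0}.
\]
The Kronecker deltas appear because, when $k=0$, the third case misses $x_1$ and the fourth misses $x_1^2$.

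Hence every $F_Y$ is a polynomial of degree at most $\ell(v)+1$, except for an extra term $-\delta_{k,0}$ when $|Y|=5$.
By \eqref{eq:mobius},
\[
d_{u_m\oplus v}=\sum_Y(-1)^{5-|Y|}\sum_{k=0}^m(-1)^{m-k}\binom mk F_Y(k).
\]
The inner sum annihilates polynomials of degree less than $m$, and the extra term contributes $(-1)^{m+1}$.
\end{proof}

Theorem \ref{thm:negative} consists of the cases $(v,m)=(231,4)$ and $(321,6)$.

\subsection{An Upper Bound for the Support}

From now on we index from the bottom.
Position $i$ has \emph{height} $n-i$, and rows and columns are named by their heights.
So column $y$ has a box in row $m$ exactly when $y<m$ and the entry at height $m$ exceeds the entry at height $y$.
We write $\alpha_m$ for the exponent of $x_{n-m}$.
Boxes only slide to greater heights, so $\alpha_m\leq m$ for every exponent vector.

\begin{proposition}\label{prop:upper}
Uniformly over $w\in S_n$, we have $\theta_w\leq(\tau+o(1))M_n$.
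\end{proposition}

\begin{proof}
Call row $m$ \emph{full} if it has $m$ boxes, and let $F$ be the set of full rows.
If $m\notin F$, the largest entry of height at most $m$ has some height $y<m$.
Column $y$ then has no box at height at most $m$, so $\alpha_m\leq m-1$.
Since $\fS_w$ is homogeneous, \eqref{eq:LLT} gives
\begin{equation}\label{eq:product}
\theta_w\leq(1+o(1))\,M_n\prod_{m\notin F}\frac m{m+1}.
\end{equation}

Put $s:=e^{-1/2}$, $S:=\lfloor sn\rfloor$, and $T:=\lfloor\tau n\rfloor$, so that $S\leq T$.
The columns $y<S$ contain at least $\sum_{m\in F}\min(m,S)$ boxes.
After sliding, row $m$ holds at most $\min(\alpha_m,S)$ of them.
Every exponent vector therefore satisfies
\begin{equation}\label{eq:necessary}
\sum_m\min(\alpha_m,S)\geq\sum_{m\in F}\min(m,S).
\end{equation}
Over all $n!$ vectors with $0\leq\alpha_m\leq m$, the mean of the left side is
\[
n^2\Bigl(s-\tfrac34s^2+\tfrac12s^2\log s\Bigr)+O(n)=n^2(s-s^2)+O(n)=\sum_{m\leq T}\min(m,S)+O(n).
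\]
By Hoeffding's inequality, either $\theta_w\leq n!\,e^{-\sqrt n}$, and we are done, or
\begin{equation}\label{eq:budget}
\sum_{m\in F}\min(m,S)\leq\sum_{m\leq T}\min(m,S)+n^{7/4}.
\end{equation}

The quantity $\frac1{m+1}-\frac{\min(m,S)}{(T+1)S}$ is nonnegative for $m\leq T$ and negative for $m>T$.
Its sum over $F$ is thus at most its sum over $m\leq T$.
Together with \eqref{eq:budget}, this gives
\[
\sum_{m\notin F}\frac1{m+1}\geq\sum_{T<m<n}\frac1{m+1}-o(1)=\log\frac1\tau-o(1).
\]
So the product in \eqref{eq:product} is at most $\tau+o(1)$.
\end{proof}

\subsection{Permutations with Large Support}

We first need a membership test, which is a form of the Schubitope inequalities of \cite{MTY19}.
A \emph{cut} is a choice of a threshold $h_y\in\{y+1,\dots,n\}$ for each column $y$.
Column $y$ is \emph{open} at the heights $y<m<h_y$ and \emph{closed} at the heights $m\geq h_y$.
Its boxes are called open or closed accordingly.
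Let $f_m$ and $k_m$ count the open and closed columns at height $m$.
Then $f_m+k_m=m$, the sequence $k_m$ is nondecreasing, and $f_{m+1}\leq f_m+1$.

\begin{lemma}\label{lem:cut}
Let $\alpha\in\Z_{\geq0}^n$ have $|\alpha|=\ell(w)$.
Then $\alpha$ is an exponent vector of $\fS_w$ if every cut satisfies the two equivalent inequalities
\begin{align}
\sum_m(\alpha_m-k_m)_+&\leq\#\{\text{open boxes}\},\label{eq:open}\\
\sum_m\min(\alpha_m,k_m)&\geq\#\{\text{closed boxes}\}.\label{eq:closed}
\end{align}
\end{lemma}

\begin{proof}
Form a network with a node $(m,y)$ for each $y<m<n$ and a node for each row.
Join the source to each box with capacity $1$.
Join $(m,y)$ to $(m+1,y)$ with infinite capacity and to row $m$ with capacity $1$.
Join row $m$ to the sink with capacity $\alpha_m$.
By Theorem \ref{thm:FMS}, it suffices to find an integral flow of value $\ell(w)$.

In a network cut of finite capacity, the source side of column $y$ has the form $\{m\geq h_y\}$.
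For given thresholds, the least capacity is the number of open boxes plus $\sum_m\min(\alpha_m,k_m)$.
The max-flow min-cut theorem finishes the proof.
\end{proof}

We now construct the permutations.
Fix $t_0\in(0.69,\tau)$ close to $\tau$.
For large $n$, put
\[
T:=\lfloor t_0n\rfloor,\quad t:=T/n,\quad R:=\lfloor n^{1/20}\rfloor,\quad\eps:=1/R,\quad L:=R^4.
\]
For $t\leq x\leq1$, let $\psi(x):=(2a+x-t)/(2x)$, where the constant $a$ is determined by
\begin{equation}\label{eq:a}
\frac{t^2}2+\int_t^1\bigl(\eps x+(1-\eps)(x-t)\psi(x)\bigr)\,dx=\frac14.
\end{equation}
Solving gives
\[
a=\frac{t\,(1-\frac54t+\frac12t\log t)}{1-t+t\log t}+O(\eps).
\]
The fraction equals $0.043\ldots$ at $t=\tau$.
We take $t_0$ close enough to $\tau$ that $0<a<0.1$, and then $0<\psi<0.26$.

Set $w(i):=i$ for $i\leq L$, so the top $L$ rows are empty.
Divide the remaining heights $m<n-L$ into three types.
\begin{enumerate}
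\item A height is \emph{high} if $m\leq T$ or $m\equiv n-L-1\pmod R$.
The other heights fall into maximal intervals, called \emph{runs}, each of length less than $R$.
\item The top few heights of each run are \emph{middle}.
By rounding the partial sums of $\psi(m/n)$, we choose their numbers so that each run has at most $0.26R+1$ of them and each interval $I\subseteq(T,n)$ has $\sum_{m\in I}\psi(m/n)+O(L)$ of them.
\item The remaining heights are \emph{low}.
\end{enumerate}
Assign the values so that low entries are smaller than middle entries, which are smaller than high entries.
High entries increase with height, and so do middle entries.
Low entries increase with height within a run, and those of a higher run are smaller than those of a lower run.

In the resulting diagram, a high row is full.
A middle row has boxes in exactly the lower columns that are not high.
A low row has boxes in exactly the lower columns of its own run.
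Thus \eqref{eq:a} gives $\ell(w)=n^2/4+O(nL)$.

Let $b_m:=m$ for high $m$ and $b_m:=m-1$ otherwise.
Call a vector $\alpha$ with $0\leq\alpha_m\leq b_m$ \emph{typical} if it has the following properties, where $g_m:=m-\alpha_m$.
\begin{itemize}
\item[(T1)] For every interval $I$ of heights and every $l$, the count $\#\{m\in I:\alpha_m\geq l\}$ is within $\sqrt{|I|}\log n$ of its expectation for a $b$-uniform vector.
\item[(T2)] The heights $m\geq T$ with $g_m\leq2L$ are less than $n-L$ and are more than $R$ apart.
\end{itemize}

\begin{proposition}\label{prop:typical}
For large $n$, every typical $\alpha$ with $|\alpha|=\ell(w)$ is an exponent vector of $\fS_w$.
\end{proposition}

\begin{proof}
Fix a cut, and let $h_{(1)}\leq\dots\leq h_{(n)}$ be its thresholds in increasing order.
Note that $\alpha_m-k_m=f_m-g_m$.
Put $\delta:=10^{-4}$.

\smallskip
\emph{Case 1: $f_m\leq\eps n/10$ for all $m$.}
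Only rows with $g_m<\eps n/10$ contribute to the left side of \eqref{eq:open}.
Call these rows \emph{heavy}.
Divide the heights into consecutive windows of length $L$, starting from the top.
We assign distinct high rows $\pi(m)$ to the heavy rows $m$ as follows.
\begin{enumerate}
\item[(i)] If $m<T$, let $\pi(m):=m$.
\item[(ii)] If $m\geq T$ and $g_m\leq2L$, let $\pi(m)$ be the greatest high height that is at most $m$.
\item[(iii)] Otherwise, let $\pi(m)$ be an unused high row in the window below that of $m$.
\end{enumerate}
The choices in (i) and (ii) are distinct by (T2).
A window used in (iii) contains at least $R^3$ high rows, and it receives assignments only from itself and the window above it.
By (T1), these two windows contain at most $2L\eps/6+\sqrt{2L}\log n<R^3$ heavy rows.
So the choices in (iii) can be made.

If $\pi(m)=m$, then clearly $f_m-g_m\leq f_{\pi(m)}$.
The same holds in (iii), because $m-\pi(m)\leq2L<g_m$.
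Otherwise $m$ lies in the run just above $\pi(m)$.
An open column at height $m$ is then open at height $\pi(m)$, or is column $\pi(m)$ itself, or lies in that run and has a box in row $m$.
Since $g_m\geq1$, we get
\[
f_m-g_m\leq f_{\pi(m)}+\#\{\text{open boxes in row }m\}.
\]
Row $\pi(m)$ has exactly $f_{\pi(m)}$ open boxes.
Summing over the heavy rows counts no box twice, and proves \eqref{eq:open}.

\smallskip
\emph{Case 2: $k_m\leq\delta n$ for all $m\leq(1-\delta)n$.}
Put $r_l:=n-h_{(l)}$.
The left side of \eqref{eq:closed} is $\sum_lN_l$, where
\[
N_l:=\#\{m\geq h_{(l)}:\alpha_m\geq l\}.
\]
Let $B_l$ be the number of closed boxes in the column with threshold $h_{(l)}$.
If $r_l\leq L$ then $B_l=0$, so assume that $r_l>L$.
By construction, $B_l\leq0.3\,r_l$ when $h_{(l)}>T$.
Since $1-t>0.3$, it follows that $B_l\leq0.8\,r_l$ in all cases.

For a $b$-uniform vector we have $\Pr(\alpha_m\geq l)\geq1-l/m$, and the error in (T1) is $o(r_l)$.
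If $l\leq\delta n$, counting only the heights $m\geq\sqrt\delta\,n$ gives $N_l\geq0.9\,r_l$.
If $l>\delta n$, then $h_{(l)}>(1-\delta)n$, so $N_l\geq(0.9-l/n)\,r_l$.
Hence $N_l-B_l\geq c_lr_l$, where $c_l:=0.1$ for $l\leq\delta n$ and $c_l:=0.6-l/n$ otherwise.
All partial sums of $c_1,\dots,c_n$ are nonnegative, and $r_l$ is nonincreasing.
Summation by parts over the indices with $r_l>L$ proves \eqref{eq:closed}.

\smallskip
\emph{Case 3: neither condition holds.}
The left side of \eqref{eq:open} equals $\sum_l\#\{m<h_{(l)}:\alpha_m\geq l\}$.
By (T1) it is within $n^{3/2}\log n$ of its expectation, so it is at most
\[
\sum_{m\geq1}\frac{f_m^2}{2m}+O(n^{3/2}\log n).
\]

We rescale by writing $x=m/n$, $f=f_m/n$, and $k=k_m/n$.
We also write $\frac1n\sum_m$ as an integral; for the explicit integrands below this costs $O(1/n)$.
Let $J:=f_T/n$ and $K:=k_T/n=t-J$.
For $m>T$, let $nv$ count the open columns that are not high, and let $nz$ count all open columns except the high ones of height at least $T$.
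Then
\[
0\leq v\leq x-t,\qquad 0\leq z\leq J+v,\qquad 0\leq f-z\leq\eps x/2.
\]
Each column is open on an interval of heights.
Counting the high and middle rows in that interval shows that the number of open boxes is at least
\[
n^2\Bigl(\int_0^tf\,dx+\int_t^1(\eps f+\psi v)\,dx\Bigr)-O(nL).
\]
Moreover $f^2-z^2\leq\eps xf$ for $x>t$.
Since $\eps^3n^2$ dominates all the error terms, it suffices to show that
\[
\Phi:=\int_0^t\Bigl(f-\frac{f^2}{2x}\Bigr)dx+\int_t^1\Bigl(\frac{\eps f}2+\psi v-\frac{z^2}{2x}\Bigr)dx\geq\frac{\eps^3}{500}.
\]

For $x\leq t$ we have $(x-K)_+\leq f\leq x$, and $f-f^2/(2x)$ increases with $f$ in this range.
Using also $(x-K)_+\leq xJ/t$, we get, up to $O(1/n)$,
\begin{equation}\label{eq:bottom}
\int_0^t\Bigl(f-\frac{f^2}{2x}\Bigr)dx\geq\frac{J^2}2-\int_K^t\frac{(x-K)^2}{2x}\,dx\geq\frac{J^2}4.
\end{equation}
For $x>t$, the definition of $\psi$ gives
\begin{equation}\label{eq:top}
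2x\psi v-z^2=-J^2+2(a-J)v+v(x-t-v)+\bigl((J+v)^2-z^2\bigr).
\end{equation}

Suppose first that $J\leq a$.
Then \eqref{eq:top} is at least $-J^2$.
The left side of \eqref{eq:bottom} is also at least $\frac12\int_0^tf$, and hence at least $\frac15J^2+\frac1{10}\int_0^tf-O(1/n)$.
Since $\frac12\log(1/t)<\frac15$, we obtain $\Phi\geq\frac\eps2\int_0^1f-O(1/n)$.
Some $f_m$ exceeds $\eps n/10$, and $f_{m-r}\geq f_m-r$.
Thus $\int_0^1f\geq\eps^2/200$, which suffices.

Now suppose that $J>a$.
The last term of \eqref{eq:top} is at least $J(J+v-z)$.
Comparing \eqref{eq:top} with its value at $v=x-t$ and $z=x-K$ gives
\[
2x\psi v-z^2\geq2x(x-t)\psi-(x-K)^2+(J-a)(x-K-z).
\]
Here $x-K-z\geq k-K\geq0$.
By \eqref{eq:a} and \eqref{eq:bottom},
\begin{align*}
\Phi&\geq\frac{J^2}2+\frac14-\frac{t^2}2-\int_K^1\frac{(x-K)^2}{2x}\,dx+\frac{J-a}2\int_t^1(k-K)\,dx-O(\eps)\\
&=K\Bigl(1-\frac K4+\frac K2\log K-t\Bigr)+\frac{J-a}2\int_t^1(k-K)\,dx-O(\eps).
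\end{align*}
The function $1-\frac K4+\frac K2\log K$ has minimum value $\tau$, attained at $K=e^{-1/2}$.
So the first term is at least $K(\tau-t_0)$, and we are done if $K\geq\delta/2$.
If $K<\delta/2$, then $J-a>1/2$.
Also $k>\delta$ on $[1-\delta,1]$, because we are not in Case 2.
The second term is then at least $\delta^2/8-O(1/n)$, which again suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $\alpha$ be $b$-uniform.
Since $nL=o(n^{3/2})$, \eqref{eq:LLT} gives $\Pr(|\alpha|=\ell(w))\sim M_n/n!$.
By Hoeffding's inequality, (T1) fails with probability $O(n^3e^{-2\log^2n})$.
The failure of (T2) is a union of events that each involve at most two coordinates, and their probabilities sum to $O(RL^2/n)=o(1)$.
By \eqref{eq:two}, the probability that $\alpha$ is typical and has $|\alpha|=\ell(w)$ is therefore still asymptotic to $M_n/n!$.

The number of possible vectors $\alpha$ is at least $n!\prod_{T<m<n}\frac m{m+1}\geq t_0\,n!$.
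Proposition \ref{prop:typical} now gives $\theta_w\geq(t_0-o(1))M_n$.
Let $t_0$ tend to $\tau$ and combine this with Proposition \ref{prop:upper}.
\end{proof}

\section{Closing Remarks}

\subsection{Future Directions}

Our minimal monomials depend on a choice of triangulations, although their number does not.
A description as direct as that of Dennin's minimal pipe dreams would be of interest.
We also do not know exactly which permutations have $d_w<0$.
Containing one of the two patterns is necessary, but Proposition \ref{prop:family} with $m$ odd shows that it is not sufficient.

\subsection{Layered Permutations}

It remains to deduce Corollary \ref{cor:layered}.
The argument shows that layered permutations miss the maximum by at least a constant factor.

\begin{proof}[Proof of Corollary \ref{cor:layered}]
Suppose that, along some sequence of $n$, there are layered $w\in S_n$ with $\theta_w\sim\tau M_n$.
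Let the last layer of $w$ have size $\lambda_1n$, and let the layer before it have size $\lambda_2n$.
The full rows are those of the last layer, so \eqref{eq:budget} gives $\lambda_1\leq\tau+o(1)$.

The first entry of each layer has an empty column.
Hence $\alpha_m\leq m-1$ for $m\geq\lambda_1n$, and $\alpha_m\leq m-2$ for $m\geq(\lambda_1+\lambda_2)n$.
These bounds are admissible, and they allow at most $\lambda_1(\lambda_1+\lambda_2)\,n!$ vectors.
By \eqref{eq:LLT},
\[
\theta_w\leq\bigl(\lambda_1(\lambda_1+\lambda_2)+o(1)\bigr)M_n.
\]
This forces $\lambda_1\to\tau$ and $\lambda_2\to1-\tau$.
But then
\[
\frac{\ell(w)}{n^2}\longrightarrow\frac{\tau^2+(1-\tau)^2}2>\frac14,
\]
and \eqref{eq:LLT} gives $\theta_w=o(M_n)$, a contradiction.
The corollary now follows from Theorem \ref{thm:max}.
\end{proof}

\end{document}
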